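\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The least quotient girth of a normed space, and extremal Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Faifman's conjecture that the quotient girth of a normed plane is at least $8\log2$, and show that equality holds only for parallelograms. We then treat the same problem in dimension $n$. The least quotient girth lies between $4+\frac2n$ and $4+\frac2{n-1}$. For all large $n$ it equals $4n\log\frac n{n-1}$, and the extremal spaces are exactly those that fail James's convexity condition of order $n$. The lower bounds extend to the girth of all Grassmannians. In the opposite direction, Euclidean spaces are the only maximizers of both the girth and the Holmes-Thompson volume of every Grassmannian.
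\end{abstract}

Let $V$ be a real normed space of dimension $n\geq2$. The tangent space to the unit sphere $S(V)$ at $q$ can be viewed as a subspace of $V$, or as the quotient $V/\langle q\rangle$. This gives two Finsler structures on $S(V)$. The length of the shortest closed symmetric curve is Sch\"affer's girth $g_i(V)$ for the first \cite{Sc}, and Faifman's \emph{quotient girth} $g_q(V)$ for the second \cite{Fa}. Both are unchanged when $V$ is replaced by $V^*$ \cite{AP,Fa}. This paper concerns the range of $g_q$ and of its analogs on Grassmannians.\\

For planes, Faifman showed that $4<g_q(V)<8$. He conjectured that the optimal bounds are $8\log2$ and $2\pi$, the values for the square and the disc. Bernig \cite{Be} proved the upper bound, in all dimensions. He also raised the planar lower bound to $\sqrt2\pi$, and left the sharp one open. Our first theorem settles it.

\begin{thm*}
Every normed plane satisfies $g_q(V)\geq8\log2$. Equality holds if and only if the unit ball is a parallelogram.
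\end{thm*}

The planes with equality belong to a family that is familiar from the theory of super-reflexivity \cite{Ja,JS,We}. We say that vectors $v_1,\dots,v_n$ of norm at most $1$ form a \emph{James tuple} if
\[
\|v_1+\dots+v_i-v_{i+1}-\dots-v_n\|=n,\qquad i=1,\dots,n.
\]
Both $\ell_1^n$ and $\ell_\infty^n$ contain such a tuple. A plane contains one only if its unit ball is a parallelogram.

\begin{thm*}
There is an $n_0$ such that every normed space of dimension $n\geq n_0$ satisfies
\[
g_q(V)\geq4n\log\frac n{n-1},
\]
with equality if and only if $V$ contains a James tuple. In every dimension $n\geq2$,
\[
4+\frac2n<\min_{\dim V=n}g_q(V)\leq4n\log\frac n{n-1}<4+\frac2{n-1}.
\]
\end{thm*}

For comparison, Sch\"affer's sharp bound for the first structure is $g_i(V)\geq4+2/\lfloor n/2\rfloor$, see \cite{Sc}. We expect the first inequality of the theorem to hold for all $n$. For $3\leq n<n_0$ we prove only the two-sided estimate, and we have not computed $n_0$.\\

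Faifman extended the quotient structure to the oriented Grassmannians $\tilde G(V,k)$, $1\leq k\leq n-1$. We use the structure induced by the nuclear norm, which for $k=1$ is the quotient structure on $S(V)$.

\begin{thm*}
The girth of $\tilde G(V,k)$ lies between $g_q(V)$ and $2\pi$. It equals $g_q(V)$ if $k$ or $n$ is odd, and it equals $2\pi$ if and only if $V$ is Euclidean. Among $n$-dimensional spaces, the Holmes-Thompson volume of $\tilde G(V,k)$ is maximal exactly for the Euclidean ones.
\end{thm*}

For $k=1$, the upper bounds follow from Bernig's work.\\

The lower bounds are proved as follows. A shortest curve between antipodal points lifts to a path $x$ in $V$ whose endpoint is $-c$ times its starting point. To each point of the path we attach an arc on a circle. The arc is short when $\|x\|$ is nearly as large as the triangle inequality permits. Any $n+1$ chords of the path are linearly dependent, and for $c=1$ this prevents $n+1$ of the arcs from being disjoint. An averaging argument turns this fact into the sharp inequality. In the plane one can always take $c=1$. In higher dimensions the case $c\neq1$ requires an additional stability argument, and this is where we need $n$ to be large.

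\section{Background from Finsler and convex geometry}

\subsection{Girth and volume}

No smoothness of norms is assumed. Our Finsler structures are continuous and restrict to a norm on each tangent space, and our curves are Lipschitz. On a compact connected manifold, any two points are then joined by a shortest curve. When there is an antipodal isometry $p\mapsto\bar p$, the girth equals $2\min_p\dist(p,\bar p)$, see \cite[Section 1.1]{Fa}. As in \cite{Fa}, the Holmes-Thompson volume $v_{HT}$ is the symplectic volume of the co-ball bundle.

We identify $S(V)$ with the manifold of rays in $V$. A curve $x(t)$ in $V\setminus\{0\}$ defines a curve of rays, whose speed in the quotient structure is
\begin{equation}\label{speed}
\min_{\tau\in\R}\|\dot x+\tau x\|\,/\,\|x\|.
\end{equation}

\subsection{Known inequalities}\label{known}

The following results are needed only in Section \ref{grass}. Here $K\subset\R^n$ is a symmetric convex body, $K^o$ is its polar, and $\omega_j$ is the volume of the Euclidean unit ball in $\R^j$.
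\begin{enumerate}
\item (Bernig \cite{Be}.) One has $g_q(V)\leq2\pi$, with equality if and only if $V$ is Euclidean.
\item (Brascamp-Lieb-Luttinger \cite{BLL}.) For measurable $f_1,\dots,f_N\geq0$ on $\R^k$ and real numbers $a_{ji}$, the integral $\int_{(\R^k)^m}\prod_jf_j(\sum_ia_{ji}y_i)\,dy$ does not decrease when every $f_j$ is replaced by its symmetric decreasing rearrangement.
\item (Busemann-Straus \cite{BS}, Grinberg \cite{Gr}.) With respect to the invariant probability measure on $j$-dimensional subspaces,
\[
\int\big(|K\cap\Lambda|/\omega_j\big)^n\,d\Lambda\leq\big(|K|/\omega_n\big)^j.
\]
\item (Blaschke-Santal\'o, see \cite{Sn}.) One has $|K||K^o|\leq\omega_n^2$, with equality if and only if $K$ is an ellipsoid.
\end{enumerate}

\section{Quotient girth}

We write $\T=\R/\mathbb Z$, and for $\xi>1$ we set
\[
F(\xi)=\xi\log\frac\xi{\xi-1}=1+\frac1{2\xi}+\frac1{3\xi^2}+\dots
\]
The sharp bound to be proved is $g_q(V)\geq4F(n)$.

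\subsection{Definitions and basic properties}

\begin{defn}
A \emph{reversing path} with \emph{multiplier} $c>0$ is a $1$-Lipschitz map $x:[0,M]\to V\setminus\{0\}$ with $x(M)=-c\,x(0)$. We put
\[
T(x)=\int_0^M\frac{ds}{\|x(s)\|}.
\]
\end{defn}

\begin{lem}\label{lift}
One has $g_q(V)=2\min T(x)$, where $x$ ranges over all reversing paths. The minimum is attained by a path with $c\geq1$. If $n=2$, it is attained by a path with $c=1$.
\end{lem}

\begin{proof}
By \eqref{speed}, a reversing path projects to a curve of length at most $T(x)$ between antipodal points.

Conversely, let $q(t)\in S(V)$ be a shortest curve between antipodal points, with unit quotient speed. Choose a bounded measurable function $\tau(t)$ that attains $\min_\tau\|\dot q+\tau q\|=1$, and put $x=q\exp\int\tau$. Almost everywhere, $\|\dot x\|=\|x\|$ and $\|\dot x\|=\dist(\dot x,\langle x\rangle)$. After reparametrization by arc length, $x$ is a reversing path with $T(x)=g_q(V)/2$. Running it backwards replaces $c$ by $1/c$.

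Now let $n=2$, and define a norm by $N(y)=\max_{\|v\|\leq1}|\det(y,v)|$. Since $\dist(v,\langle y\rangle)=|\det(y,v)|/N(y)$, for almost every $t$ the nonnegative function
\[
t'\mapsto N(x(t'))\,\|\dot x(t)\|-|\det(x(t'),\dot x(t))|
\]
vanishes at $t'=t$. The second term has derivative $\pm\det(\dot x(t),\dot x(t))=0$ there. Hence $\frac d{dt}N(x)=0$ almost everywhere, and $c=1$.
\end{proof}

Fix a reversing path with $c\geq1$. Replacing $x(s)$ by $x(Ms)/M$, we assume that $M=1$. Put
\[
z=\tfrac12\log c,\qquad h=z\coth z,\qquad\gamma=\frac{c-1}{\log c},\qquad s(u)=\frac{c^u-1}{c-1},
\]
with $h=\gamma=1$ and $s(u)=u$ when $c=1$. Then $h,\gamma\geq1$ and $s'(u)=c^u/\gamma$.

The map $\sigma(s)=cs+1$ takes $s(u)$ to $s(u+1)$. The rule $x(\sigma s)=-c\,x(s)$ extends $x$ to a $1$-Lipschitz map on the interval $s(\R)$. Since $\|x(\sigma s)-x(s)\|=(1+c)\|x(s)\|$, the \emph{defect}
\[
\epsilon(s)=\sigma s-s-(1+c)\|x(s)\|
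\]
is nonnegative. We have $\sigma s(u)-s(u)=c^u$, so $\delta(u)=c^{-u}\epsilon(s(u))$ is a continuous function $\T\to[0,1)$. Substituting $\|x(s(u))\|=c^u(1-\delta(u))/(1+c)$ gives
\begin{equation}\label{Tdelta}
T(x)=2h\int_\T\frac{du}{1-\delta(u)}.
\end{equation}

The dimension of $V$ enters only through the next lemma.

\begin{lem}\label{rank}
Let $s_0<\dots<s_n<s_{n+1}=\sigma s_0$, and write $\lambda_i=s_{i+1}-s_i$, $\epsilon_i=\epsilon(s_i)$. There are a nonempty set $R\subset\{0,\dots,n\}$ and numbers $\theta_i\in(0,1]$, $i\in R$, such that
\[
\prod_{i\in R}\theta_i=\frac1c\qquad\text{and}\qquad2\lambda_i\leq\epsilon_i+\theta_i\epsilon_{i+1}\quad\text{for }i\in R.
\]
\end{lem}

\begin{proof}
Extend the sequence by $s_{j+n+1}=\sigma s_j$, and put $\Delta_j=x(s_{j+1})-x(s_j)$. Then $\Delta_{j+n+1}=-c\Delta_j$ and $\lambda_{j+n+1}=c\lambda_j$. Choose a nontrivial relation $\sum_{j=0}^n\alpha_j\Delta_j=0$, and extend its coefficients by $\alpha_{j+n+1}=-\alpha_j/c$. Then $\sum_{j=i}^{i+n}\alpha_j\Delta_j=0$ for every $i\geq0$. Let $\mu_i=\max_{j\geq i}|\alpha_j|>0$.

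Take $f_i\in V^*$ of norm one with $f_i(x(s_i))=\|x(s_i)\|$. The numbers $\lambda_j+f_i(\Delta_j)$ are nonnegative, and their sum over $i\leq j\leq i+n$ is $\epsilon_i$. Therefore
\[
\Sigma_i:=\sum_{j=i}^{i+n}\alpha_j\lambda_j=\sum_{j=i}^{i+n}\alpha_j\big(\lambda_j+f_i(\Delta_j)\big)
\]
satisfies $|\Sigma_i|\leq\mu_i\epsilon_i$. Also $\Sigma_i-\Sigma_{i+1}=2\alpha_i\lambda_i$, so
\[
2|\alpha_i|\lambda_i\leq\mu_i\epsilon_i+\mu_{i+1}\epsilon_{i+1}.
\]
Let $R$ consist of the indices $0\leq i\leq n$ with $|\alpha_i|=\mu_i$, and put $\theta_i=\mu_{i+1}/\mu_i$. The set $R$ is nonempty, since $\mu_0$ is attained among $|\alpha_0|,\dots,|\alpha_n|$. Outside $R$ we have $\mu_{i+1}=\mu_i$, so $\prod_R\theta_i=\mu_{n+1}/\mu_0=1/c$.
\end{proof}

\begin{lem}\label{arcs}
Let $\rho=\gamma\delta$. For any $u_0<\dots<u_n<u_{n+1}=u_0+1$ there is an $i$ with
\[
u_{i+1}-u_i\leq\tfrac12\big(\rho(u_i)+\rho(u_{i+1})\big).
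\]
In particular, no $n+1$ of the arcs $[u-\frac12\rho(u),u+\frac12\rho(u)]\subset\T$ are pairwise disjoint.
\end{lem}

\begin{proof}
Apply Lemma \ref{rank} to $s_i=s(u_i)$. Since $\prod_R\theta_i=1/c\leq\prod_Rc^{u_i-u_{i+1}}$, some $i\in R$ has $\theta_i\leq c^{u_i-u_{i+1}}$. For this index, $2\lambda_i\leq c^{u_i}(\delta(u_i)+\delta(u_{i+1}))$. On the other hand, $s(u)$ is convex, so $\lambda_i\geq c^{u_i}(u_{i+1}-u_i)/\gamma$.
\end{proof}

\begin{rem}
For a path that stays on a sphere, $c=1$ and $\delta$ is constant. The lemma then gives $\delta\geq\frac1{n+1}$, that is, $g_i(V)\geq4+\frac4n$. Thus Lemma \ref{arcs} is a localized form of Sch\"affer's bound in even dimensions.
\end{rem}

\subsection{Averaging on the circle}

The \emph{gaps} of points $u_0<\dots<u_{N-1}<u_N=u_0+1$ are the $N$ numbers $u_{i+1}-u_i$.

\begin{lem}\label{average}
Let $N\geq2$.
\begin{enumerate}
\item Let $X\subset\T$ be measurable, and let $d_0,\dots,d_{N-1}>0$ satisfy $\sum d_i<|X|$. There are random points $u_0,\dots,u_{N-1}$, each uniformly distributed in $X$, whose $i$-th gap always exceeds $d_i$.
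\item If $Y\subset\T$ is measurable, $0<Nd<1$ and $|Y|>(N-1)d$, then $Y$ contains $N$ points all of whose gaps exceed $d$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $\Phi(u)=\int_0^u1_X$ on $\R$ is nondecreasing and $1$-Lipschitz. Its inverse $\pi(t)=\min\{u:\Phi(u)=t\}$ does not decrease distances, and pushes Lebesgue measure forward to $1_X\,du$. Fix $t_0<\dots<t_N=t_0+|X|$ with $t_{i+1}-t_i>d_i$. For part 1, take $u_i=\pi(t_i+\xi)$ with $\xi$ uniform in $[0,|X|]$.

For part 2, choose $X$ with $Nd<|X|<\frac N{N-1}|Y|$ so that $X\supset Y$ or $X\subset Y$. Each of the points from part 1 then misses $Y$ with probability less than $1/N$.
\end{proof}

For a measurable function $\rho:\T\to[0,\gamma)$, write
\[
\nu(r)=|\{\rho\leq r\}|,\qquad E(r)=\nu(r)-nr,\qquad w(r)=\frac\gamma{(\gamma-r)^2}.
\]
We have $\int_\T(1-\rho/\gamma)^{-1}=1+\int_0^\gamma(1-\nu)w$ and $1+\int_0^{1/n}(1-nr)w\,dr=F(n\gamma)$. Hence
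\begin{equation}\label{cake}
\int_\T\frac{du}{1-\rho/\gamma}=F(n\gamma)-\int_0^{1/n}Ew\,dr+\int_{1/n}^\gamma(1-\nu)w\,dr.
\end{equation}

\begin{prop}\label{basic}
Every reversing path with $c\geq1$ satisfies $T(x)\geq2hF(n\gamma)$. In particular, $T(x)\geq2F(n)$ when $c=1$. If $c=1$ and $T(x)=2F(n)$, then $V$ contains a James tuple.
\end{prop}

\begin{proof}
Take $\rho=\gamma\delta$. Lemma \ref{arcs} and part 2 of Lemma \ref{average} give
\begin{equation}\label{low}
E(r)\leq0\qquad\text{for }0<r<\tfrac1{n+1}.
\end{equation}

Next let $\frac1{n+1}<r<\frac1n$ and $0<r'<1-nr$. Put $r_0=r_{n+1}=r'$ and $r_1=\dots=r_n=r$. Apply part 1 of Lemma \ref{average} with $X=\T$ and $d_i=\frac12(r_i+r_{i+1})$. By Lemma \ref{arcs}, there is always an $i$ with $\rho(u_i)>r_i$. Thus $1-\nu(r')+n(1-\nu(r))\geq1$. Letting $r'\uparrow1-nr$, we obtain
\[
nE(r)+E(1-nr)\leq0
\]
for almost every $r\in(\frac1{n+1},\frac1n)$. The substitution $r\mapsto1-nr$ on this interval now yields
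\begin{equation}\label{fold}
\int_0^{1/n}Ew\,dr\leq\int_0^{1/(n+1)}E(r)\left(\frac\gamma{(\gamma-r)^2}-\frac\gamma{(n\gamma-1+r)^2}\right)dr.
\end{equation}
The factor in parentheses is positive, because $n\gamma-1\geq\gamma$. By \eqref{low}, the right side is at most zero. The inequality follows from \eqref{Tdelta} and \eqref{cake}.

Suppose that $c=1$ and equality holds. By \eqref{low} and \eqref{fold}, $\nu(r)=nr$ for almost every $r<\frac1{n+1}$. Let $Z$ be the zero set of $\delta$. By Lemma \ref{arcs} it has at most $n$ points.

For $p\in Z$, the arc centered at any $u$ close enough to $p$ must contain $p$. Otherwise there would be arcs that miss $p$ and converge to it, and infinitely many of them would be disjoint. Since $\delta$ is continuous, it follows that $\nu(r)\leq r\cdot\#Z$ for small $r$. Thus $\#Z=n$.

Lemma \ref{arcs} now shows that every arc meets $Z$, that is, $\delta\geq2\dist(\cdot,Z)$. If $\lambda_1,\dots,\lambda_n$ are the gaps of $Z$, then \eqref{Tdelta} gives $F(n)\geq-\sum\log(1-\lambda_j)$. By strict convexity, all $\lambda_j$ equal $1/n$.

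Write $Z=\{p_j\}$ with $p_j=p_0+j/n$, and put $v_j=n(x(p_j)-x(p_{j-1}))$. Then $\|v_j\|\leq1$. As $x(p_n)=-x(p_0)$, we get
\[
v_1+\dots+v_i-v_{i+1}-\dots-v_n=2n\,x(p_i).
\]
Finally, $\|x(p_i)\|=\frac12$ because $\delta(p_i)=0$.
\end{proof}

\subsection{Main theorems}

A space with a James tuple satisfies $g_q(V)\leq4F(n)$, see Appendix \ref{example}.

\begin{thm}
If $\dim V=2$ then $g_q(V)\geq8\log2$, with equality if and only if the unit ball is a parallelogram.
\end{thm}

\begin{proof}
By Lemma \ref{lift} and Proposition \ref{basic}, $g_q(V)\geq4F(2)=8\log2$, and equality forces a James tuple. If $\|v_1\|,\|v_2\|\leq1$ and $\|v_1\pm v_2\|=2$, then the four segments $[\pm v_1,\pm v_2]$ lie in $S(V)$. The converse follows from Appendix \ref{example}.
\end{proof}

\begin{thm}
For all $n\geq2$, one has $4+\frac2n<\min_{\dim V=n}g_q(V)\leq4F(n)<4+\frac2{n-1}$.
\end{thm}

\begin{proof}
The minimum exists because $g_q$ is continuous on the Banach-Mazur compactum. For $n=2$ the first inequality reads $5<8\log2$. For $n\geq3$ it follows from Lemma \ref{lift}, Proposition \ref{basic} and Lemma \ref{numeric}. The second is given by $\ell_1^n$, and the third by the series for $F$.
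\end{proof}

\begin{thm}\label{large}
There is an $n_0$ such that $g_q(V)\geq4F(n)$ whenever $\dim V=n\geq n_0$, with equality if and only if $V$ contains a James tuple.
\end{thm}

By Lemma \ref{lift}, Proposition \ref{basic} and Appendix \ref{example}, it suffices to prove the following.

\begin{prop}\label{multiplier}
If $n$ is large enough, every reversing path with $c>1$ satisfies $T(x)>2F(n)$.
\end{prop}

\subsection{Paths with a nontrivial multiplier}

In this subsection we assume that $c>1$ and $T(x)\leq2F(n)$, and we derive a contradiction for large $n$. All $O(\cdot)$ and $o(\cdot)$ refer to $n\to\infty$ and are uniform in $V$ and $x$. By Proposition \ref{basic} and Lemma \ref{numeric}, $z\leq3/n$. Put
\[
\kappa=c^2z,\qquad y=n\kappa.
\]
Then $0<\kappa=(1+o(1))z$ and $y=O(1)$.

The arcs of Lemma \ref{arcs} lose a term of first order in $z$. We therefore pass to shorter arcs, for which $c>1$ produces a gain of order $z^2$. These arcs satisfy only a weaker disjointness property, and we will show that this costs less than the gain.

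Translate the parameter so that $\sigma(s)=cs$ and $s\in(0,\infty)$. Write $m(s)=\|x(s)\|$, and set
\[
a(s)=s-\frac{\epsilon(s)}{2c}=\frac{1+c}{2c}(s+m),\qquad b(s)=s+\frac{\epsilon(s)}2=\frac{1+c}2(s-m).
\]
Both functions are continuous, nondecreasing, and commute with $\sigma$. Moreover $0<a\leq b$ and $ca-b=(1+c)m>0$.

For $t\in\R$, let $s_t$ be the least solution of $a(s)=c^t$, and define $\ell(t)$ by $b(s_t)=c^{t+\ell(t)}$. Then $\ell:\R\to[0,1)$ is $1$-periodic, and $t+\ell(t)$ is nondecreasing.

\begin{lem}\label{gain}
One has $\displaystyle\int_0^1\frac{dt}{1-\ell(t)}\leq F(n)-\Big(\frac13-o(1)\Big)\kappa^2$.
\end{lem}

\begin{proof}
We have
\[
\frac{ds}m=\frac{2c\,da}{ca-b}-d\log m,
\]
and $\log m$ increases by $2z$ over a period. Substitute $a=c^t$; the solution $s_t$ is unique for all but countably many $t$. This gives
\[
T(x)=\int_0^1\frac{4z\,dt}{1-e^{-2z(1-\ell)}}-2z=2\int_0^1z\coth\big(z(1-\ell)\big)\,dt.
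\]
Since $\eta\coth\eta\geq1+\eta^2/3-\eta^4/45$ for $0<\eta\leq1$, we get
\[
F(n)\geq\int_0^1\frac{dt}{1-\ell}+\Big(\frac13-\frac{z^2}{45}\Big)z^2\int_0^1(1-\ell)\,dt.
\]
In particular $\int_0^1\ell\leq F(n)-1=o(1)$, and the lemma follows.
\end{proof}

From now on, an \emph{arc} is an interval $I=[t,t+\ell(t)]$. For such an arc we write
\[
I^-=t,\qquad I^+=t+\ell(t),\qquad I^*=t-\kappa\ell(t).
\]
We write $I<J$ if $I^+<J^-$, and $I\ll J$ if $I^+<J^*$. An \emph{$N$-chain} is a sequence of arcs with $I_i<I_{i+1}$ and $I_{i+N}=I_i+1$. It has $N$ links $(I_i,I_{i+1})$, counted modulo $N$. A link is \emph{tight} unless $I_i\ll I_{i+1}$. A chain without tight links is \emph{loose}.

\begin{lem}\label{tight}
Every $(n+1)$-chain has at least two tight links.
\end{lem}

\begin{proof}
Apply Lemma \ref{rank} to the parameters $s_i=s_{I_i^-}$, and write $a_i=a(s_i)$, $b_i=b(s_i)$. The condition $b_i<a_{i+1}$ means that $2\lambda_i>\epsilon_i+\epsilon_{i+1}/c$. So $\theta_i>1/c$ for every $i\in R$, and hence $\#R\geq2$.

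For $i\in R$ we have $2\lambda_i\leq\epsilon_i+\epsilon_{i+1}$, which can be rewritten as
\[
a_{i+1}-b_i\leq\frac{c-1}{c+1}\,(b_{i+1}-a_{i+1}).
\]
Put $d=I_{i+1}^--I_i^+\leq1$ and $l=|I_{i+1}|<1$. Dividing by $a_{i+1}$ gives $1-c^{-d}\leq(c^l-1)\tanh z$. The left side is at least $2zd/c$, and the right side is at most $2z^2cl$. Thus $d\leq\kappa l$, so the link is tight.
\end{proof}

\begin{lem}\label{short}
For large $n$, we have $\sup\ell=O(1/n)$, and there is a loose $n$-chain whose arcs have length at most $r_1=\frac1{\sqrt7\,n}$.
\end{lem}

\begin{proof}
Let now $\nu(r)=|\{t\in\T:\ell(t)\leq r\}|$, $E(r)=\nu(r)-nr$ and $w(r)=(1-r)^{-2}$. Lemma \ref{gain} and the identity \eqref{cake}, taken with $1$ in place of $\gamma$, give
\begin{equation}\label{excess}
\int_0^{1/n}Ew\,dr\geq\Big(\frac13-o(1)\Big)\kappa^2+\int_{1/n}^1(1-\nu)w\,dr.
\end{equation}

\emph{Step 1: first estimates.} Put $\bar r=\frac1{(n+2)(1+\kappa)}$, so that $\frac1n-\bar r=O(n^{-2})$. Points of $\{\ell\leq r\}$ whose gaps exceed $(1+\kappa)r$ are the left ends of a loose chain. By Lemma \ref{tight} and part 2 of Lemma \ref{average},
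\begin{equation}\label{crude}
\nu(r)\leq n(1+\kappa)r=(n+y)r\qquad\text{for }0<r\leq\bar r.
\end{equation}
On $[\bar r,\frac1n]$ we have $E\leq1-n\bar r$. Thus $E\leq O(1/n)$ on all of $[0,\frac1n]$, and \eqref{excess} implies
\[
\int_0^{1/n}|E|\,dr=O(n^{-2}),\qquad\int_0^1\big(\ell-\tfrac1n\big)_+dt=O(n^{-2}).
\]

Suppose that $\ell(t)=\frac1n+v$ with $v>0$. Since $t+\ell(t)$ is nondecreasing, the second integral is at least $v^2/2$. Hence $\sup\ell=O(1/n)$. Similarly, suppose that $E(r)=-v<0$. Then $v\leq nr$, and since $\nu$ is nondecreasing, the first integral is at least $v^2/2n$. Hence $\sup_{[0,1/n]}|E|=o(1)$.

\emph{Step 2: using both tight links.} Fix $0<r\leq\bar r$. By \eqref{crude}, there is a set $X\supset\{\ell\leq r\}$ in $\T$ whose measure is slightly larger than $(n+\max(1,y))r$. Part 1 of Lemma \ref{average} gives random points $t_0,\dots,t_n$, each uniform in $X$, with gaps exceeding $r$.

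If $\ell(t_i)\leq r$ for all $i$, these points define an $(n+1)$-chain, and each tight link starts at a point with $\ell(t_i)>(1-\kappa)r$. By Lemma \ref{tight}, in every case
\[
\#\{i:\ell(t_i)>r\}+\#\{i:\ell(t_i)>(1-\kappa)r\}\geq2.
\]
Taking expectations gives $\nu(r)+\nu((1-\kappa)r)\leq\frac{2n}{n+1}|X|$. Letting $|X|$ decrease to its limiting value, we find
\begin{equation}\label{pair}
E(r)+E((1-\kappa)r)\leq Yr,\qquad\text{where }Y=y+2(y-1)_+.
\end{equation}
The integrals over $[r_1,\bar r]$ of the two terms on the left differ by $O(\kappa n^{-1}\sup|E|)=o(n^{-2})$. The interval $[\bar r,\frac1n]$ contributes at most $O(n^{-3})$ to $\int E$. Therefore
\[
n^2\int_{r_1}^{1/n}E\,dr\leq\frac Y4\Big(1-\frac17\Big)+o(1)=\frac{3Y}{14}+o(1).
\]

\emph{Step 3.} Suppose that the required chain does not exist. By part 2 of Lemma \ref{average}, $\nu(r)\leq(n-1)(1+\kappa)r$ for $0<r\leq r_1$. So $E(r)\leq(y-1)r$ there, and $n^2\int_0^{r_1}E\leq(y-1)/14$. Since $w=1+O(1/n)$ on $[0,\frac1n]$, \eqref{excess} now gives
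\[
\frac{y^2}3-\frac{y-1+3Y}{14}\leq o(1).
\]
For $y\leq1$ the left side is $\frac{y^2}3-\frac{4y-1}{14}\geq\frac1{98}$. For $y\geq1$ it is $\frac{y^2}3-\frac{10y-7}{14}>\frac1{10}$. This is a contradiction for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{multiplier}]
Let $(J_j)$ be the chain from Lemma \ref{short}. Put $\zeta=\kappa\sup\ell=O(\kappa/n)$, so that $I^--\zeta\leq I^*$ for every arc $I$. Define
\[
p_j=\inf\{I^+:J_{j-1}\ll I\},\qquad q_j=\sup\{I^-:I\ll J_{j+1}\}.
\]
Taking $I=J_j$ shows that $p_j\leq J_j^+$ and $q_j\geq J_j^-$. If $p_j<J_j^-$ or $q_j>J_j^+$, we could insert an arc into the chain and create at most one tight link, contrary to Lemma \ref{tight}. Hence $p_j,q_j\in J_j$. Set
\[
\lambda_j=p_{j+1}-p_j,\qquad d_j=(p_j-q_j)_+,\qquad\Gamma_j=J_{j+1}^*-p_j>0.
\]
Then $\sum_{j=1}^n\lambda_j=1$, and
\begin{equation}\label{sizes}
d_j\leq r_1,\qquad\lambda_j\leq\Gamma_j+(1+\kappa)r_1.
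\end{equation}
Every arc $I$ with $I^->J_j^++\zeta$ satisfies $J_j\ll I$. As $\sup\ell=O(1/n)$, this shows that $\lambda_j=O(1/n)$.

Consider the region $\mathcal G=\{(t,t'):t<t'<t+\ell(t)\}$, modulo translation by $(1,1)$. With $w(r)=(1-r)^{-2}$ as before,
\[
\int_0^1\frac{dt}{1-\ell}=1+\iint_{\mathcal G}w(t'-t)\,dt\,dt'.
\]
We compare $\mathcal G$ with the union of the triangles $D_j=\{p_j<t<t'<p_{j+1}\}$. The integral of $w(t'-t)$ over $D_j$ is $-\log(1-\lambda_j)-\lambda_j$.

\emph{The part of $\mathcal G$ outside the triangles.} If $t>q_j$, then $t+\ell(t)\geq J_{j+1}^*$ by the definition of $q_j$. So $\mathcal G$ contains the rectangle $(q_j,p_j)\times(p_j,J_{j+1}^*)$, of area $d_j\Gamma_j$. These rectangles are disjoint from each other and from the triangles.

\emph{The part of the triangles outside $\mathcal G$.} Let $(t,t')\in D_j\setminus\mathcal G$, and let $I$ be the arc with $I^-=t$. Then $I^+\leq t'<p_{j+1}$. By the definition of $p_{j+1}$, the relation $J_j\ll I$ fails. Hence
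\[
p_j<t\leq J_j^++\zeta\leq p_j+r_1+\zeta.
\]
So the points with $t'\geq q_{j+1}$ fill an area of at most $d_{j+1}(r_1+\zeta)$.

Suppose instead that $t'<q_{j+1}$. By the definitions of $p_j$ and $q_{j+1}$, there are arcs $I',I''$ with
\[
J_{j-1}\ll I'<I<I''\ll J_{j+2}.
\]
Replacing $J_j,J_{j+1}$ by $I',I,I''$ gives an $(n+1)$-chain. By Lemma \ref{tight}, both links at $I$ are tight, for every such choice of $I'$ and $I''$. If $t>p_j+\zeta$ we could choose $I'\ll I$, and if $t'<q_{j+1}-\zeta$ we could choose $I\ll I''$. Thus these points lie in a square of side $\zeta$.

We have $w\geq1$ everywhere, and $w=1+O(1/n)$ on the triangles. Since $1/\sqrt7<2/5$, for large $n$ we obtain
\[
\int_0^1\frac{dt}{1-\ell}\geq-\sum_{j=1}^n\log(1-\lambda_j)+\sum_{j=1}^nd_j\Big(\Gamma_j-\frac2{5n}\Big)-2n\zeta^2.
\]
The function $-\log(1-\lambda)$ has second derivative at least $1$. So the first term is at least $F(n)+\frac12\sum(\lambda_j-\frac1n)^2$. We claim that for each $j$,
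\[
\frac12\Big(\lambda_j-\frac1n\Big)^2+d_j\Big(\Gamma_j-\frac2{5n}\Big)\geq0.
\]
This is clear unless $v:=\frac2{5n}-\Gamma_j$ is positive. In that case \eqref{sizes} gives $d_j\leq\frac2{5n}$ and $\frac1n-\lambda_j\geq\frac1{5n}+v$ for large $n$. The claim follows from $\frac12(\frac1{5n}+v)^2\geq\frac{2v}{5n}$.

We conclude that
\[
\int_0^1\frac{dt}{1-\ell}\geq F(n)-2n\zeta^2=F(n)-O(\kappa^2/n).
\]
Since $\kappa>0$, this contradicts Lemma \ref{gain} for large $n$. The proposition, and with it Theorem \ref{large}, is proved.
\end{proof}

\section{The oriented Grassmannian}\label{grass}

\subsection{Background}

We recall the construction of \cite{Fa}. The tangent space of $\tilde G(V,k)$ at $\Lambda$ is $\Hom(\Lambda,V/\Lambda)$. It is a quotient of $\Hom(V,V)$, and we give it the quotient of the nuclear norm $\|\cdot\|_N$. The dual norm is the operator norm on $\Hom(V/\Lambda,\Lambda)$. The antipodal map reverses orientation. We write $g_k(V)$ for the girth, so that $g_1(V)=g_q(V)$.

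Let $S_t\in\Hom(V,V)$ be bounded and measurable in $t$, and solve $\dot U_t=S_tU_t$ with $U_0=\mathrm{Id}$. For any oriented subspace $\Lambda$, the velocity of the curve $U_t\Lambda$ is the class of $S_t$. So this curve has length at most $\int\|S_t\|_N\,dt$.

Conversely, every curve $\Lambda_t$ has the form $U_t\Lambda_0$ with $\int\|S_t\|_N\,dt$ equal to its length. It suffices to choose measurably a representative $S_t$ of $\dot\Lambda_t$ of least norm. The use of $U_t$ and its invariant subspaces to pass between Grassmannians is taken from \cite{Fa}.

\subsection{Main theorems}

\begin{thm}
For $1\leq k\leq n-1$, one has $g_q(V)\leq g_k(V)\leq2\pi$. The first inequality is an equality if $k$ or $n$ is odd. The second is an equality if and only if $V$ is Euclidean.
\end{thm}

\begin{proof}
Write a shortest curve between antipodal points of $\tilde G(V,k)$ as $U_t\Lambda$, $0\leq t\leq1$, with $\int\|S_t\|_N\,dt=g_k(V)/2$. Then $U_1$ preserves $\Lambda$ and has negative determinant on it. So $U_1$ has an eigenvector $v$ with a negative eigenvalue. The rays through $U_tv$ join antipodal points, and hence $g_q(V)\leq g_k(V)$.

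For the reverse inequality, start from a shortest curve for $k=1$. Now $U_1$ has a negative eigenvalue. Since $\det U_1>0$, it has at least two, counted with multiplicity. The remaining $n-2$ eigenvalues split into real or conjugate pairs with positive product, together with one positive eigenvalue if $n$ is odd.

If $k$ or $n$ is odd, we can therefore select $k$ eigenvalues, closed under conjugation, whose product is negative. Every monic real factor of the characteristic polynomial of $U_1$ is the characteristic polynomial of its restriction to some invariant subspace. So there is an invariant $k$-dimensional subspace $\Lambda$ whose orientation is reversed by $U_1$. The curve $U_t\Lambda$ shows that $g_k(V)\leq g_q(V)$.

For the upper bound, take subspaces $W_1\subset W_2$ of dimensions $k-1$ and $k+1$. After orienting $W_1$, each oriented line in $W_2/W_1$ defines a point $\Lambda\in\tilde G(V,k)$. A tangent vector $f:\Lambda/W_1\to W_2/\Lambda$ gives a rank one operator $\Lambda\to V/\Lambda$ of the same norm. By the Hahn-Banach theorem, this is the class of a rank one operator on $V$ of norm $\|f\|$. Thus the map $S(W_2/W_1)\to\tilde G(V,k)$ does not increase length, and it commutes with the antipodal maps. By Bernig's theorem,
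\[
g_k(V)\leq g_q(W_2/W_1)\leq2\pi.
\]

If $g_k(V)=2\pi$, then all the planes $W_2/W_1$ are Euclidean. By the parallelogram law, so are all the spaces $V/W_1$, and hence all two-dimensional quotients of $V$. Therefore $V^*$ and $V$ are Euclidean. Conversely, a Euclidean space has $g_k(V)\geq g_q(V)=2\pi$.
\end{proof}

Combined with Section 2, this gives $g_k(V)>4+\frac2n$ for all $k$ and $n$. For $n\geq n_0$ it gives $g_k(V)\geq4n\log\frac n{n-1}$, which is sharp whenever $k$ or $n$ is odd.

\begin{thm}
Let $K\subset\R^n$ be the unit ball of $V$. Then
\[
v_{HT}(\tilde G(V,k))\leq\left(\frac{|K||K^o|}{\omega_n^2}\right)^{k(n-k)/n}v_{HT}(\tilde G(\ell_2^n,k)).
\]
In particular $v_{HT}(\tilde G(V,k))\leq v_{HT}(\tilde G(\ell_2^n,k))$, with equality if and only if $V$ is Euclidean.
\end{thm}

\begin{proof}
Put $m=n-k$. For symmetric convex bodies $P\subset\R^m$ and $Q\subset\R^k$, let $\mathcal B(P,Q)$ be the set of $k\times m$ matrices $A$ with $A(P^o)\subset Q$. Transposition maps $\mathcal B(P,Q)$ onto $\mathcal B(Q,P)$. In terms of the columns $y_1,\dots,y_m$ of $A$,
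\[
|\mathcal B(P,Q)|=\int\prod_{a\in P^o}1_Q\Big(\sum_ia_iy_i\Big)\,dy.
\]
Apply the Brascamp-Lieb-Luttinger inequality to increasing finite subsets of $P^o$ that span $\R^m$ and have dense union, and pass to the limit. It shows that $|\mathcal B(P,Q)|$ does not decrease when $Q$ is replaced by the centered Euclidean ball of equal volume. By transposition, the same holds for $P$. Hence
\begin{equation}\label{operators}
|\mathcal B(P,Q)|\leq\Big(\frac{|P|}{\omega_m}\Big)^k\Big(\frac{|Q|}{\omega_k}\Big)^m|\mathcal B_0|,
\end{equation}
where $\mathcal B_0$ is the unit ball of the operator norm between Euclidean spaces.

Identify $V/\Lambda$ with $\Lambda^\perp$. The co-ball at $\Lambda$ is then $\mathcal B(K^o\cap\Lambda^\perp,K\cap\Lambda)$. The volume $v_{HT}$ is the integral of the volumes of these co-balls against a rotation invariant measure that does not depend on $K$. By \eqref{operators},
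\[
\frac{v_{HT}(\tilde G(V,k))}{v_{HT}(\tilde G(\ell_2^n,k))}\leq\int\Big(\frac{|K\cap\Lambda|}{\omega_k}\Big)^m\Big(\frac{|K^o\cap\Lambda^\perp|}{\omega_m}\Big)^kd\Lambda.
\]
Apply H\"older's inequality with exponents $n/m$ and $n/k$, and then the Busemann-Straus-Grinberg inequality to each factor. This bounds the integral by $(|K||K^o|/\omega_n^2)^{km/n}$. The last assertion follows from the Blaschke-Santal\'o inequality and its equality case.
\end{proof}

\begin{rem}
The final step, H\"older's inequality followed by an affine isoperimetric inequality, follows the scheme of Bernig's proof \cite{Be} for the unit sphere.
\end{rem}

\appendix
\section{Appendix}

\subsection{Spaces with a James tuple}\label{example}

In $\ell_1^n$, the standard basis is a James tuple. In $\ell_\infty^n$, take the vectors $v_j$ whose $i$-th coordinate is $1$ for $i\geq j$ and $-1$ for $i<j$.

Given any James tuple, let $x:[0,2]\to V$ start at $-\frac1n\sum v_j$ and move with velocity $v_j$ on $[\frac{2(j-1)}n,\frac{2j}n]$. Then $x(2)=-x(0)$, and
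\[
x\Big(\frac{2i}n\Big)=\frac1n(v_1+\dots+v_i-v_{i+1}-\dots-v_n)
\]
has norm $1$ for $0\leq i\leq n$. So $\|x(s)\|\geq1-\dist(s,\frac2n\mathbb Z)>0$. By Lemma \ref{lift},
\[
g_q(V)\leq2T(x)\leq4n\int_0^{1/n}\frac{du}{1-u}=4F(n).
\]

\subsection{A numerical inequality}

\begin{lem}\label{numeric}
Let $n\geq3$ and $c\geq1$. Then $hF(n\gamma)>1+\frac1{2n}$. If moreover $hF(n\gamma)\leq F(n)$, then $z\leq3/n$.
\end{lem}

\begin{proof}
If $z\geq1$, then $hF(n\gamma)>\coth1>F(3)\geq F(n)>1+\frac1{2n}$, and both claims hold.

Let $z\leq1$. Then $h\geq1+z^2/3-z^4/45\geq1+0.31z^2$. Also $1/\gamma=h-z$, which gives $h/\gamma\geq1-z+(h-1)$ and $h/\gamma^2\geq(1-z)^2$. The first three terms of the series for $F$ yield
\[
hF(n\gamma)\geq1+\frac1{2n}+\left[0.31\Big(1+\frac1{2n}\Big)z^2-\frac z{2n}+\frac{(1-z)^2}{3n^2}\right].
\]
The bracket is a quadratic polynomial in $z$ with discriminant $n^{-2}\big(\frac{0.46}n-\frac{0.49}3\big)<0$, so it is positive.

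Finally, $F(n)\leq1+\frac1{2n}+\frac1{2n^2}$. Hence $hF(n\gamma)\leq F(n)$ implies $0.31(nz)^2-\frac12nz\leq\frac12$, and so $nz\leq3$.
\end{proof}

\end{document}
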